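\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Eckart-Young for tensors]{Eckart-Young for tensors:\\ a proof without cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draisma, Ottaviani and Tocino proved that all critical low-rank approximations of a general partially symmetric tensor $f$ belong to one linear space $H_f$, and that under triangle inequalities on the format the critical rank-one tensors span $H_f$. Their proof of the spanning statement computes the cohomology of the Koszul complex of a vector bundle. We give an elementary proof of the full theorem. Rescaling the coordinates turns critical rank-one tensors into ordinary critical points of a polynomial on affine cells, and we bound the span of these points by interpolation on a grid and restriction to a hyperplane.
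\end{abstract}

\maketitle

\section{Introduction}

Let $A=\sum_{j=0}^n \sigma_j u_j w_j^T$ be the singular value decomposition of a general real square matrix. By the Eckart-Young Theorem, the best approximation of $A$ of rank $k$ is the sum of the $k$ largest terms. So these approximations, and $A$ itself, lie in the span of the matrices $u_jw_j^T$. This span is the space of all $B$ for which $A^TB$ and $AB^T$ are symmetric.

For a tensor $f$, the analogous linear conditions define the \emph{critical space} $H_f$, introduced by Ottaviani and Paoletti \cite{OP} for ordinary tensors. The terms of the singular value decomposition are replaced by the \emph{critical rank-one tensors} for $f$; see Section~\ref{sec:space} for the definitions. Our aim is a simpler proof of the following result of Draisma, Ottaviani and Tocino.

\begin{thm}[{\cite[Theorem 1.1]{DOT}}]\label{thm:main}
Let $f\in S^{d_1}\CC^{n_1+1}\otimes\cdots\otimes S^{d_p}\CC^{n_p+1}$ be sufficiently general.
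\begin{enumerate}
\item For every $k$, the space $H_f$ contains all critical rank-at-most-$k$ tensors for $f$.
\item Suppose that $n_\ell\le\sum_{i\ne\ell}n_i$ whenever $d_\ell=1$. Then $H_f$ has codimension $\sum_\ell\binom{n_\ell+1}{2}$, and the critical rank-one tensors for $f$ span it. In particular, $f$ is a linear combination of them.
\end{enumerate}
\end{thm}

As in \cite{DOT}, there is a consequence for real tensors.

\begin{cor}\label{cor:real}
Assume the inequalities in (2), and let $f$ be real and sufficiently general. If $g$ is closest to $f$ among the tensors of real rank at most $k$, then $g$ is a linear combination of the complex critical rank-one tensors for $f$.
\end{cor}

Ottaviani \cite{Ott} found a very short proof of (1), which we reproduce. The difficulty lies in (2). The proof in \cite{DOT} regards the critical rank-one tensors as the zero scheme of a section of the Friedland-Ottaviani bundle \cite{FO}. It needs this scheme to be finite, reduced and free of isotropic points, resolves its ideal sheaf by a Koszul complex, and computes with the formulas of Bott and K\"unneth. Later work on formats that violate the triangle inequalities \cite{ST,TV} uses the same method, and we know of no other proof of (2).

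The proof below uses none of these ingredients. Its idea can be seen for matrices. Replace $A$ by $DAD$, where $D=\diag(1,\eps,\ldots,\eps^n)$, and multiply the singular vectors of $DAD$ by $D$. As $\eps\to0$, the $j$-th pair tends, up to scale, to a pair of vectors whose last nonzero entries are in position $j$. The linear independence of the rank-one terms is now visible from their triangular shape. For a tensor, the same rescaling leads to the critical points of a polynomial on the standard cells of $\Pe^{n_1}\times\cdots\times\Pe^{n_p}$, and we can work through these cells in order. The only tools are the implicit function theorem, Chevalley's theorem, and the textbook fact that a general linear section of a nondegenerate variety is nondegenerate.

Several of the devices are familiar from elsewhere. The rescaling is the standard contraction of skew-symmetric matrices to strictly triangular ones. Splitting a linear system into its restriction to a hyperplane and a residual part goes back to Castelnuovo, and the division on a grid is the one in the Combinatorial Nullstellensatz \cite{Alon}. When all $d_\ell=1$, the critical equations on a cell have the form of the equations for totally mixed Nash equilibria. For a general game, the solvability of those equations is known to be governed by the same triangle inequalities; see \cite{MM} and \cite[Theorem 2.7]{APS}.

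Section~\ref{sec:space} contains the definitions, the proof of (1) and the codimension of $H_f$. In Section~\ref{sec:span}, which is the new part, we bound the span of the critical rank-one tensors from below. Section~\ref{sec:final} compares the two.

\section{The critical space and the orthogonal group}\label{sec:space}

\subsection*{Tensors as polynomials}

Fix integers $d_1,\ldots,d_p\ge1$ and $n_1,\ldots,n_p\ge0$. Let $V_\ell=\CC^{n_\ell+1}$, with the standard symmetric bilinear form, and let $T=\bigotimes_\ell S^{d_\ell}V_\ell$. For $v=(v_1,\ldots,v_p)\in\prod_\ell V_\ell$ we abbreviate $v^d=v_1^{d_1}\otimes\cdots\otimes v_p^{d_p}$. The rule $(v^d|w^d)=\prod_\ell(v_\ell|w_\ell)^{d_\ell}$ defines a nondegenerate symmetric bilinear form on $T$.

We identify $f\in T$ with the polynomial
\[ f(v):=(f|v^d), \]
which is homogeneous of degree $d_\ell$ in the $\ell$-th \emph{block} of variables $v_{\ell0},\ldots,v_{\ell n_\ell}$. The monomials form an orthogonal basis of $T$. We write $\partial_{\ell j}=\partial/\partial v_{\ell j}$.

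Let $X$ be the cone of all $v^d$, let $kX$ be the set of sums of $k$ of its elements, and let $\Sec_k X$ be the closure of $kX$. Let $[.|.]_\ell\colon T\times T\to\bigwedge^2V_\ell$ be the bilinear map with
\[ [v^d|w^d]_\ell=(v_\ell|w_\ell)^{d_\ell-1}\prod_{i\ne\ell}(v_i|w_i)^{d_i}\cdot v_\ell\wedge w_\ell. \]

\begin{defn}[\cite{DOT}]
A tensor $g\in kX$ is a \emph{critical rank-at-most-$k$ tensor} for $f$ if $f-g\perp T_g\Sec_kX$. A nonzero $x\in X$ is a \emph{critical rank-one tensor} for $f$ if $f-x\perp T_xX$. The \emph{critical space} $H_f$ consists of the $g\in T$ with $[f|g]_\ell=0$ for all $\ell$.
\end{defn}

We will recognize critical rank-one tensors by the usual singular vector equations.

\begin{lem}\label{lem:singular}
Suppose that $f(v)\ne0$ and that there are scalars $\lambda_\ell$ with $\partial_{\ell j}f(v)=\lambda_\ell v_{\ell j}$ for all $\ell,j$. Then a nonzero multiple of $v^d$ is a critical rank-one tensor for $f$.
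\end{lem}

\begin{proof}
Euler's identity gives $\lambda_\ell(v_\ell|v_\ell)=d_\ell f(v)\neq0$. So we may rescale the $v_\ell$ to have $(v_\ell|v_\ell)=1$, and then $\lambda_\ell=d_\ell f(v)$. The tensor $x=f(v)v^d$ is the polynomial $w\mapsto f(v)\prod_\ell(v_\ell|w_\ell)^{d_\ell}$, which has the same gradient at $v$ as $f$. Hence $w\mapsto(f-x|w^d)$ has zero differential at $v$, that is, $f-x\perp T_xX$.
\end{proof}

\subsection*{Critical tensors of any rank}

The Lie algebra $\fg=\bigoplus_\ell\so(V_\ell)$ acts on $T$ by skew-symmetric operators. Its dimension is
\[ c(n):=\sum_\ell\binom{n_\ell+1}{2}. \]

\begin{prop}[Ottaviani \cite{Ott}]\label{prop:lie}
For every $f\in T$ we have $H_f=(\fg f)^\perp$. This space contains $f$ and all critical rank-at-most-$k$ tensors for $f$.
\end{prop}

\begin{proof}
As $A$ runs through $\so(V_\ell)$, the map $\omega_A(u\wedge u')=(Au|u')$ runs through all linear forms on $\bigwedge^2V_\ell$. The identity $(Af|g)=d_\ell\,\omega_A([f|g]_\ell)$ holds for $f,g\in X$ by the Leibniz rule, hence for all $f,g$. Thus $H_f=(\fg f)^\perp$, and $f\in H_f$ by skew-symmetry.

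For $A\in\fg$ and $g\in kX$, the curve $e^{tA}g$ stays in $kX$, so $Ag\in T_g\Sec_kX$. If $g$ is critical, then $0=(f-g|Ag)=(f|Ag)=-(Af|g)$.
\end{proof}

\subsection*{The codimension}

Call a tuple $a=(a_1,\ldots,a_p)$ of nonnegative integers \emph{admissible} if $a_\ell\le\sum_{i\neq\ell}a_i$ whenever $d_\ell=1$. The hypothesis of Theorem~\ref{thm:main}(2) is that $n=(n_1,\ldots,n_p)$ is admissible. For ordinary tensors the next statement is contained in \cite[Proposition 5.6]{OP}. We prove it with the Gram matrices of the higher-order singular value decomposition \cite{DDV}.

\begin{prop}\label{prop:codim}
If $n$ is admissible and $f$ is general, then $\codim H_f=c(n)$.
\end{prop}

\begin{proof}
Let $M_\ell$ be the symmetric matrix with entries $(\partial_{\ell i}f|\partial_{\ell j}f)$. We claim that its eigenvalues are distinct. One example suffices for each $\ell$. Take $f=\sum_j\gamma_jv_{\ell j}^{d_\ell}\mu_j$, where the $\mu_j$ are monomials in the other blocks, chosen distinct if $d_\ell=1$. This is possible because there are at least $1+\sum_{i\ne\ell}n_i$ such monomials. Then $M_\ell$ is diagonal, and its entries are fixed nonzero multiples of the $\gamma_j^2$, so they are distinct for general $\gamma_j$.

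Now let $f$ be general and let $A=(A_1,\ldots,A_p)\in\fg$ satisfy $Af=0$. The isometries $e^{tA}$ fix $f$, so $A_\ell$ commutes with $M_\ell$. By the claim, $A_\ell$ is a polynomial in $M_\ell$. It is therefore both symmetric and skew-symmetric, hence zero. Thus $\dim\fg f=c(n)$.
\end{proof}

\section{The span of the critical rank-one tensors}\label{sec:span}

\subsection*{Critical points on cells}

For a tuple $a$ with $0\le a_\ell\le n_\ell$, put $|a|=\sum_\ell a_\ell$ and
\[ L_a=\{v\mid v_{\ell j}=0\text{ whenever }j>a_\ell\},\qquad
C_a=\{v\in L_a\mid v_{\ell a_\ell}=1\text{ for all }\ell\}. \]
The \emph{cell} $C_a$ is an affine space with coordinates $v_{\ell j}$, $j<a_\ell$. The elements of $T$ restrict to exactly the polynomials on $C_a$ that have degree at most $d_\ell$ in block $\ell$ for each $\ell$. An element of $T$ that vanishes on $C_a$ vanishes on $L_a$.

\begin{defn}
Let $\Gamma_a(f)$ be the set of critical points of $f|_{C_a}$ at which the Hessian of $f|_{C_a}$ is invertible and $f\neq0$. Let $K(f)$ be the space of all $g\in T$ that vanish on $\Gamma_a(f)$ for every $a$.
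\end{defn}

We pass from examples to general tensors in a standard way. Call a solution of $s$ polynomial equations in $s$ unknowns \emph{simple} if the Jacobian is invertible there. By the implicit function theorem, simple solutions persist and move continuously under small changes of the equations. Moreover, the $f$ for which there exist $r$ points satisfying given polynomial equations and inequations form a constructible set, by Chevalley's theorem. If this set has a Euclidean interior point, it contains the general $f$.

\begin{prop}\label{prop:degenerate}
Let $f_0\in T$ be arbitrary. For general $f$, the span of the critical rank-one tensors for $f$ has codimension at most $\dim K(f_0)$.
\end{prop}

\begin{proof}
Choose $r=\dim T-\dim K(f_0)$ points $w\in\bigcup_a\Gamma_a(f_0)$ such that the tensors $w^d$ are linearly independent. For one of these points, say $w\in C_a$, consider the following square system on the affine space where $v_{\ell a_\ell}=1$ for all $\ell$:
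\begin{equation}\label{eq:system}
\begin{aligned}
\partial_{\ell j}f&=\eps^{2(a_\ell-j)}\,v_{\ell j}\,\partial_{\ell a_\ell}f &&(j<a_\ell),\\
\eps^{2(j-a_\ell)}\,\partial_{\ell j}f&=v_{\ell j}\,\partial_{\ell a_\ell}f &&(j>a_\ell).
\end{aligned}
\end{equation}
First let $(f,\eps)=(f_0,0)$. By Euler's identity, $\partial_{\ell a_\ell}f_0(w)=d_\ell f_0(w)\ne0$. So near $w$ the second line consists, up to invertible factors, of the linear equations of $C_a$. On $C_a$, the first line is the gradient of $f_0|_{C_a}$. Hence $w$ is a simple solution.

It follows that for a fixed small $\eps\ne0$ and all $f$ near $f_0$, our $r$ points move to solutions $v$ of their respective systems, with $f(v)\ne0$ and with the $v^d$ still independent. Put $\tilde v_{\ell j}=\eps^{-j}v_{\ell j}$, and let $\tilde f$ be $f$ written in these coordinates, so that $\tilde f(\tilde v)=f(v)$. Then \eqref{eq:system} says that
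\[ (\partial_{\ell j}\tilde f)(\tilde v)=\eps^j\,\partial_{\ell j}f(v)=\lambda_\ell\tilde v_{\ell j}
\quad\text{for all }\ell,j,\qquad\text{where }\lambda_\ell=\eps^{2a_\ell}\partial_{\ell a_\ell}f(v). \]
By Lemma~\ref{lem:singular}, $\tilde f$ has $r$ independent critical rank-one tensors. Since $f\mapsto\tilde f$ is a linear automorphism of $T$, these $\tilde f$ fill a Euclidean open set. So the general tensor has the same property.
\end{proof}

It remains to prove that $\dim K(f)\le c(n)$ for some $f$. The bilinear forms play no role in this statement.

\subsection*{Interpolation on a grid}

Let $K_a(f)$ be the space of polynomials on $C_a$ that vanish on $\Gamma_a(f)$ and have degree \emph{less than} $d_\ell$ in block $\ell$ for each $\ell$.

\begin{lem}\label{lem:grid}
Let $a$ be admissible and let $f$ be general. If $a$ has exactly one nonzero entry, then $\dim K_a(f)\le|a|$. Otherwise $K_a(f)=0$.
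\end{lem}

\begin{proof}
The points of $\Gamma_a(f)$ are simple zeros of the gradient, so it suffices to find one such $f$. Rename the coordinates on $C_a$ as $z_1,\ldots,z_s$, where $s=|a|$. For $z_i$ in block $\ell$, put $\phi_i(z_i)=z_i^{d_\ell}+z_i$; its derivative has $d_\ell-1$ distinct roots. We take
\[ f|_{C_a}=B(\phi_1(z_1),\ldots,\phi_s(z_s)),\qquad
B(u)=b_0+\sum_ib_iu_i+\frac12\sum_{i,j}b_{ij}u_iu_j. \]
Here $b_{ij}=b_{ji}$ is zero when $i$ and $j$ belong to the same block, and the coefficients are otherwise general.

Call $I\subseteq\{1,\ldots,s\}$ \emph{balanced} if no block contains more than half of $I$. For nonempty balanced $I$, the matrix $(b_{ij})_{i,j\in I}$ is invertible. To see this, list $I$ block by block and group the positions by their residue modulo $\lfloor|I|/2\rfloor$. Each group has two or three elements, all from different blocks. Setting $b_{ij}=1$ for distinct $i,j$ in the same group, and $b_{ij}=0$ otherwise, gives an invertible example.

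Let $g\in K_a(f)$, let $I$ be balanced, and let $J$ be its complement. We claim that
\begin{equation}\label{eq:claim}
g(z)=0\quad\text{whenever}\quad\phi_j'(z_j)=0\text{ for all }j\in J.
\end{equation}
Fix such values $z_j$, and put $u_j=\phi_j(z_j)$ for $j\in J$. The linear equations $\partial B/\partial u_i=0$, $i\in I$, have a unique solution $(u_i)_{i\in I}$. It is an invertible affine function of $(b_i)_{i\in I}$, and it depends neither on $b_0$ nor on $(b_j)_{j\in J}$. So, by generality, each equation $\phi_i(z_i)=u_i$ with $i\in I$ has $\deg\phi_i$ distinct roots, while $B$ and the $\partial B/\partial u_j$ with $j\in J$ are nonzero at $u$.

These roots form a grid. Near a point of the grid, the equations $\partial f/\partial z_i=\phi_i'(z_i)\,\partial B/\partial u_i=0$ read, up to invertible factors,
\[ \phi_j'(z_j)=0\quad(j\in J),\qquad \partial B/\partial u_i=0\quad(i\in I). \]
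In the local coordinates $(z_j)_{j\in J}$, $(u_i)_{i\in I}$, their Jacobian is block triangular and invertible. So the grid lies in $\Gamma_a(f)$. As $g$ has degree less than $\deg\phi_i$ in $z_i$, it vanishes for all values of $(z_i)_{i\in I}$. This proves \eqref{eq:claim}.

If $\{1,\ldots,s\}$ is balanced, we take $J=\emptyset$ and get $g=0$. Otherwise $a_\ell>s/2$ for some $\ell$, and $d_\ell\ge2$ by admissibility. We may then take for $J$ any $2a_\ell-s$ indices from block $\ell$. For $j$ in this block, let $d_\ell g_j$ be the coefficient of $z_j^{d_\ell-1}$ in $g$. For degree reasons, $g_j$ involves no variable of block $\ell$. We have
\begin{equation}\label{eq:division}
g=\sum_{j\in J}g_j\,\phi_j'(z_j),
\end{equation}
because the difference of the two sides also satisfies \eqref{eq:claim} and has degree less than $d_\ell-1$ in each $z_j$ with $j\in J$.

If $a_\ell=s$, the $g_j$ are constants, so $\dim K_a(f)\le s$. If $a_\ell<s$, then $|J|<a_\ell$, so any given index $i$ of block $\ell$ can be left out of $J$. By \eqref{eq:division}, $g$ does not involve $z_i$, and so $g_i=0$. This holds for every $i$ in the block, and therefore $g=0$.
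\end{proof}

\begin{example}
For ordinary tensors, the polynomials in $K_a(f)$ are constants, and the lemma just says that $\Gamma_a(f)\ne\emptyset$ for admissible $a$. In format $2\times2\times2$, the admissible $a$ are $000$, $110$, $101$, $011$ and $111$. One point from each of these cells gives five tensors that are independent by their triangular shape. Since $\dim H_f=8-3=5$, this already settles that format.
\end{example}

\subsection*{Factors of degree one}

We use the following classical fact, which is Bertini's theorem together with $m$ applications of \cite[Proposition 18.10]{Harris}.

\begin{lem}[General linear sections]\label{lem:section}
Let $Y\subseteq\Pe^r$ be a smooth irreducible variety of dimension $m\ge1$ that lies in no hyperplane. A general linear subspace $\Lambda$ of codimension $m$ meets $Y$ transversally in finitely many points. These points avoid any given proper closed subset of $Y$, and they span $\Lambda$.
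\end{lem}

For $a'=(a_2,\ldots,a_p)$, we define $L_{a'}$ and $C_{a'}$ in $V_2\times\cdots\times V_p$ as before.

\begin{lem}\label{lem:linear}
Suppose that $d_1=1$, and let $f=\sum_jv_{1j}F_j(v_2,\ldots,v_p)$ be general. Let $a=(m,a')$ with $|a'|=m\ge1$. If a form $G(v_2,\ldots,v_p)$ of multidegree $(d_2,\ldots,d_p)$ vanishes on $\Gamma_a(f)$, then on $L_{a'}$ it is a linear combination of $F_0,\ldots,F_{m-1}$.
\end{lem}

\begin{proof}
Embed $Y=\Pe^{a_2}\times\cdots\times\Pe^{a_p}$ by the forms of multidegree $(d_2,\ldots,d_p)$, and apply Lemma~\ref{lem:section} to $\Lambda=\{F_0=\cdots=F_{m-1}=0\}$. Every $y\in Y\cap\Lambda$ lies in $C_{a'}$ and satisfies $F_m(y)\ne0$, and the Jacobian $P$ of $F_0,\ldots,F_{m-1}$ on $C_{a'}$ is invertible at $y$.

On $C_a$ we have $f=F_m+\sum_{j<m}v_{1j}F_j$. Since $P$ is invertible, there are values $v_{1j}$ with $dF_m+\sum_{j<m}v_{1j}\,dF_j=0$ at $y$. Together with $y$ they form a critical point of $f|_{C_a}$, with value $F_m(y)\ne0$ and invertible Hessian $\left(\begin{smallmatrix}0&P\\P^T&*\end{smallmatrix}\right)$. Hence $G(y)=0$. The points $y$ span $\Lambda$, so the linear form $G$ vanishes on $\Lambda$.
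\end{proof}

\subsection*{Restricting to a hyperplane}

\begin{prop}\label{prop:count}
If $n$ is admissible and $f$ is general, then $\dim K(f)\le c(n)$.
\end{prop}

\begin{proof}
We use induction on $|n|$, the case $n=0$ being clear. Order the factors so that $m:=n_1\ge1$ is maximal and, subject to this, $d_1$ is minimal. Let $e_1,\ldots,e_p$ be the unit tuples.

Suppose first that $n-e_1$ is not admissible. Then some $\ell\ne1$ has $d_\ell=1$ and $m\ge n_\ell=\sum_{i\ne\ell}n_i\ge m$. So up to order $n=(m,m,0,\ldots,0)$ and $d_1=d_2=1$, and $T$ is a space of square matrices. By Lemma~\ref{lem:grid}, each $\Gamma_{(j,j,0,\ldots,0)}(f)$ with $0\le j\le m$ contains a point. The corresponding rank-one matrix has entry $1$ in position $(j,j)$ and zeros further down the diagonal. These $m+1$ matrices are independent, so $\dim K(f)\le(m+1)^2-(m+1)=c(n)$.

Now let $n-e_1$ be admissible. Restriction to the hyperplane $v_{1m}=0$ maps $K(f)$ into $K(f|_{v_{1m}=0})$, which by induction has dimension at most $c(n-e_1)=c(n)-m$. So we must show that the kernel $K'$ of this map has dimension at most $m$. Put
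\[ t=\begin{cases}0&\text{if }d_1\ge2,\\ m&\text{if }d_1=1,\end{cases}
\qquad\qquad S=\bigcup_{|a'|=t}L_{(m,a')}. \]
By admissibility, $t\le n_2+\cdots+n_p$.

\smallskip
\emph{Step 1: if $g\in K'$ vanishes on $S$, then $g=0$.}
We show by induction on $|a'|\ge t$ that $g$ vanishes on $L_a$, where $a=(m,a')$; the last case is $a=n$. Let $|a'|>t$. Then $g$ vanishes on $L_{a-e_\ell}$ whenever $a_\ell>0$. Hence $g|_{L_a}$ is divisible by $v_{\ell a_\ell}$ for every $\ell$, this being automatic when $a_\ell=0$. It follows that $g|_{C_a}\in K_a(f)$. The tuple $a$ is admissible, because $m$ is maximal and $|a'|>t$, and it has at least two nonzero entries. So $g|_{C_a}=0$ by Lemma~\ref{lem:grid}.

\smallskip
\emph{Step 2: the restriction of $K'$ to $S$ has dimension at most $m$.}
If $d_1\ge2$, then $S=L_a$ for the admissible tuple $a=(m,0,\ldots,0)$. As in Step 1, every $g\in K'$ restricts to an element of $K_a(f)$, and Lemma~\ref{lem:grid} applies.

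If $d_1=1$, write $g\in K'$ as $v_{1m}G(v_2,\ldots,v_p)$. By Lemma~\ref{lem:linear}, on each $L_{a'}$ with $|a'|=m$ we have $G=\sum_{j<m}\gamma_jF_j$ for some constants $\gamma_j$. These constants do not depend on $a'$. Indeed, any two such tuples are connected by moves that lower one entry by $1$ and raise another by $1$. For two tuples related by a move, the subspaces meet in some $L_{a''}$ with $|a''|=m-1$. The space of forms of multidegree $(d_2,\ldots,d_p)$ on $L_{a''}$ has dimension at least $1+|a''|=m$. So the general forms $F_0,\ldots,F_{m-1}$ are independent there, and the two sets of constants agree. Thus $g|_S$ lies in the span of the $m$ functions $v_{1m}F_j$, $j<m$.
\end{proof}

\section{Proofs of the theorem and its corollary}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:lie} gives (1), and it shows that $H_f$ contains $f$ and the span $W$ of the critical rank-one tensors for $f$. If $n$ is admissible, then $\codim W\le c(n)$ by Propositions~\ref{prop:degenerate} and~\ref{prop:count}, while $\codim H_f=c(n)$ by Proposition~\ref{prop:codim}. Hence $W=H_f$.
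\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:real}]
For real $A\in\fg$, the tensors $e^{tA}g$ with $t$ real have the same real rank as $g$. Their distance to $f$ is therefore smallest at $t=0$, which gives $0=(f-g|Ag)=-(Af|g)$. The real $A$ span $\fg$, so $g\in H_f$, and Theorem~\ref{thm:main} applies.
\end{proof}

Like the statement of Theorem~\ref{thm:main}, this proof does not specify which tensors are sufficiently general. The cohomological argument of \cite{DOT} gives more information on that point, since it applies to an individual tensor whose scheme of singular vector tuples is finite and reduced.

\begin{thebibliography}{99}

\bibitem{APS} H.~Abo, I.~Portakal and L.~Sodomaco, \emph{A vector bundle approach to Nash equilibria}, arXiv:2504.03456 (2025).

\bibitem{Alon} N.~Alon, \emph{Combinatorial Nullstellensatz}, Combin. Probab. Comput. \textbf{8} (1999), 7--29.

\bibitem{DDV} L.~De Lathauwer, B.~De Moor and J.~Vandewalle, \emph{A multilinear singular value decomposition}, SIAM J. Matrix Anal. Appl. \textbf{21} (2000), 1253--1278.

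\bibitem{DOT} J.~Draisma, G.~Ottaviani and A.~Tocino, \emph{Best rank-$k$ approximations for tensors: generalizing Eckart-Young}, Res. Math. Sci. \textbf{5} (2018), article 27; arXiv:1711.06443.

\bibitem{FO} S.~Friedland and G.~Ottaviani, \emph{The number of singular vector tuples and uniqueness of best rank-one approximation of tensors}, Found. Comput. Math. \textbf{14} (2014), 1209--1242.

\bibitem{Harris} J.~Harris, \emph{Algebraic Geometry: A First Course}, Graduate Texts in Mathematics 133, Springer, 1992.

\bibitem{MM} R.~D.~McKelvey and A.~McLennan, \emph{The maximal number of regular totally mixed Nash equilibria}, J. Econom. Theory \textbf{72} (1997), 411--425.

\bibitem{Ott} G.~Ottaviani, \emph{The critical space for orthogonally invariant varieties}, Vietnam J. Math. \textbf{50} (2022); arXiv:2104.14998.

\bibitem{OP} G.~Ottaviani and R.~Paoletti, \emph{A geometric perspective on the singular value decomposition}, Rend. Istit. Mat. Univ. Trieste \textbf{47} (2015); arXiv:1503.07054.

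\bibitem{ST} L.~Sodomaco and E.~Teixeira Turatti, \emph{The span of singular tuples of a tensor beyond the boundary format}, arXiv:2206.08606 (2022).

\bibitem{TV} E.~Teixeira Turatti and E.~Ventura, \emph{On defective spans of singular vector tuples beyond the boundary format}, arXiv:2605.22118 (2026).

\end{thebibliography}

\end{document}
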